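\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{\large\bf Diffusion waves and $L^q$--$L^p$ decay estimates for the\\ compressible viscoelastic system in the range $q<4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional compressible viscoelastic system near the motionless state. Ishigaki proved that small perturbations in $L^1\cap H^3$ decay like diffusion waves. We show that $L^1$ can be replaced by $L^q$ for every $q<4$: the solution is global and obeys the optimal $L^q$--$L^p$ estimates of the linearized system. For $q>2$ the energy may be infinite, and for $q>3$ the data are supercritical for the Navier--Stokes scaling. For $2<q<4$ and smooth data, each derivative gains a factor $t^{-1/2}$. For genuinely nonlinear pressure laws this family of estimates is false for every $q>4$.
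\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem in $\R^3$ for
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho v)=0,\\[.5ex]
\rho(\partial_tv+v\cdot\nabla v)-\nu\Delta v-(\nu+\nu')\nabla\dv v+\nabla P(\rho)=\beta^2\dv(\rho FF^\top),\\[.5ex]
\partial_tF+v\cdot\nabla F=(\nabla v)F.
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $v$ and the deformation tensor $F$. We assume that $\nu>0$, $2\nu+3\nu'\ge0$, $\beta>0$, and that $P$ is smooth with $\gamma^2=P'(1)>0$. The initial data come from a deformation of a homogeneous body:
\begin{equation}\label{con}
\rho_0\det F_0=1,\qquad F_0^{-1}=\nabla X_0\ \text{ for some vector field }X_0 .
\end{equation}
Put $u=(\rho-1,v,F-I)$. We ask how slowly $u_0$ may decay at spatial infinity if $u$ is still to behave like a diffusion wave.

For $\beta=0$, Hoff and Zumbrun \cite{HZ} showed that an integrable perturbation splits into a heat flow and a diffusion wave, which is a solution of the wave equation smoothed by the heat kernel. See also \cite{KS,Sh} for linear estimates. Since the wave group is not uniformly bounded on $L^q$ for $q\ne2$, low frequencies are usually measured in spaces based on $L^2$. Guo, Song and Yang \cite{GSY} recently allowed low frequencies in $\dot B^{-3+7/q}_{q,1}$. This covers those of $L^q$ functions when $q<7/3$.

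For $\beta>0$, small global solutions were constructed by Hu and Wang \cite{HWa} and by Qian and Zhang \cite{QZ}. Hu and Wu \cite{HWu} obtained the decay rates of the heat equation. Pan and Xu \cite{PX} treated critical $L^p$ spaces with low frequencies in $\dot B^{1/2}_{2,1}$. Ishigaki \cite{I1} observed that the shear waves turn the whole solution into diffusion waves. For $u_0\in L^1$, small in $H^3$, he proved
\begin{equation}\label{ish}
\|u(t)\|_{L^p}\le C(1+t)^{-\frac32(1-\frac1p)-\frac12(1-\frac2p)}(\|u_0\|_{L^1}+\|u_0\|_{H^3}),\qquad1<p\le\infty .
\end{equation}
He reached $p=1$ under stronger assumptions in \cite{I2}. Pointwise estimates are due to Bai and Zhang \cite{BZ}. Related results hold for damped elastic waves \cite{KaT} and for the incompressible system \cite{LW}, where Fang, Zhang and Zi \cite{FZZ} had earlier used dispersion to admit large low frequencies. All of these works require the low frequencies to lie in a space based on $L^2$.

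In this paper we prove, for $1\le q<4$, $q\le p\le\infty$ and $p>1$, that small data in $L^q$ give global solutions with $\|u(t)\|_{L^p}=O(t^{-\sigma(q,p)})$, where
\begin{equation}\label{sig}
\sigma(q,p)=\frac32\Big(\frac1q-\frac1p\Big)+\min\Big\{\frac12-\frac1p,\ \frac1q-\frac12\Big\}.
\end{equation}
The case $q=1$ is \eqref{ish}. The first entry of the minimum describes spreading waves and the second describes focusing waves.

The exponent $4$ comes from sound beams. A beam of thickness $t^{1/2}$ and width $t^{3/4}$ survives viscosity and diffraction up to time $t$. It steepens by that time if its amplitude exceeds $t^{-1/2}$. At this amplitude its $L^q$ norm is $t^{2/q-1/2}$, which is small exactly when $q>4$.

Let us outline the proof for $2<q<4$. At time $T$ the solution should consist of waves of frequency at most about $T^{-1/2}$. We control them by their energy and by their $L^2$ norms on backward sound cones. The estimate for sound waves is an $L^1$--$L^\infty$ argument modelled on Koch and Tataru \cite{KT}. Integration over cones in bilinear estimates goes back to Klainerman and Machedon \cite{KM}. The argument does not apply directly to shear waves, because sound rays can be tangent to shear cones. There we use that the speeds are different, as in \cite{OTT}, and prove a localized estimate of the Loomis--Whitney type (compare \cite{BHT}). At higher frequencies the problem is quasilinear. We show that these frequencies stay negligible by using the adiabatic invariance of the wave action.

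Sections 2 and 3 contain the notation and the results. In Section 4 we pass to material coordinates. Section 5 contains the bilinear estimates. Sections 6 and 7 prove the decay estimates, and Section 8 gives the counterexample for $q>4$. The linear estimates are proved in the Appendix.

\section{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and from now on $\|\cdot\|_{L^p}$ is a norm in space and time. Put $\jp t=(1+t^2)^{1/2}$. For an integer $n\ge2$, let $H^{q,n}$ be the space with norm
\[
\|f\|_{q,n}=\|f\|_q+\|\nabla^2f\|_{H^{n-2}}.
\]
Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\Delta_{\le k}=\chi(|D|/k)$ and $\Delta_k=\Delta_{\le k}-\Delta_{\le k/2}$. Sums over $k$ are dyadic. The spectrum of a function is the support of its spatial Fourier transform. We set $S_c(t)=e^{ict|D|}$ and recall two classical facts.

\begin{lem}\label{cl}
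Let $c\neq0$.

{\rm(i)} The kernel of $S_c(t)\Delta_k$ is $O\big(k^3\jp{kt}^{-1}\jp{k(|x|-|ct|)}^{-M}\big)$ for every $M$.

{\rm(ii) (\cite{St})} $\|S_c(t)\Delta_kf\|_{L^4}\les k^{1/2}\|f\|_2$.
\end{lem}

\section{Main Result}

A solution in $H^{q,n}$ is one with $u\in C([0,\infty);H^{q,n})$ and $\nabla^3v\in L^2_{\rm loc}([0,\infty);H^{n-2})$.

\begin{thm}\label{main}
Assume \eqref{con}, and let $\sigma$ be given by \eqref{sig}.

{\rm(i)} Let $2<q<4$ and $n\ge2$. There are $\epsilon,C>0$ such that, if $\|u_0\|_{q,n}\le\epsilon$, then \eqref{sys} has a unique global solution in $H^{q,n}$, and
\begin{equation}\label{dec}
\|\nabla^ju(t)\|_p\le C(1+t)^{-\sigma(q,p)-\frac j2}\|u_0\|_{q,n}
\end{equation}
for $q\le p\le\infty$, $0\le j\le n-2$ and $t\ge0$.

{\rm(ii)} Let $1\le q\le2$. There is $\epsilon>0$ such that, if $\|u_0\|_{H^2}\le\epsilon$ and $u_0\in L^q$, then \eqref{sys} has a unique global solution in $H^2$, and
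\[
\|u(t)\|_p\le C(p,q)(1+t)^{-\sigma(q,p)}(\|u_0\|_q+\|u_0\|_{H^2})
\]
for $q\le p\le\infty$, $p>1$ and $t\ge0$.
\end{thm}

\begin{thm}\label{sharp}
Let $q>4$ and $2P'(1)+P''(1)\ne0$. There are $\theta>0$, data $u_0^i\in C_c^\infty$ satisfying \eqref{con}, and times $t_i\to\infty$ with the following properties. For every $n$ we have $\|u^i_0\|_{q,n}\to0$. The solutions are smooth on $[0,t_i]$, and
\[
\|\nabla^ju^i(t_i)\|_\infty\ge c_j\,t_i^{-1-\frac j2+j\theta},\qquad j\ge1,
\]
with $c_j>0$. Hence Theorem \ref{main} {\rm(i)} is false for this $q$ and all large $n$.
\end{thm}

\begin{rem}\label{opt}
The exponent $\sigma(q,p)$ cannot be increased (see the Appendix). The condition on $P$ in Theorem \ref{sharp} holds for $P(\rho)=\rho^a$, $a\ge1$. We do not decide the endpoint $q=4$. Nor do we decide whether the single estimate \eqref{dec} with $j=0$ persists for some $q>4$.
\end{rem}

\section{Formulation of the Problem}

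We choose the unit of time so that $\beta^2+\gamma^2=1$. Then sound waves have speed $1$ and shear waves have speed $\beta<1$.

For small data $X_0$ is a bi-Lipschitz diffeomorphism. Let $x(X,t)$ be the flow of $v$ with $x(\cdot,0)=X_0^{-1}$, and put $A=\nabla_Xx-I$, $w=\partial_tx$ and $U=(A,w)$. Along the flow, $F=I+A$, $v=w$ and $\rho=1/\det F$. The system \eqref{sys} becomes
\begin{equation}\label{lag}
\partial_tA=\nabla w,\qquad\partial_tw=\dv\big(\mathcal W'(A)+\mathcal B(A)\nabla w\big),
\end{equation}
where $A$ is a gradient and
\begin{align*}
\mathcal W'(A)&=\beta^2A-\big(P(1/\det F)-P(1)\big)\operatorname{cof}F,\\
\mathcal B(A)H&=\big(\nu HF^{-1}+(\nu+\nu')\tr(HF^{-1})I\big)\operatorname{cof}F .
\end{align*}
Here $\mathcal W'$ is the derivative of a scalar function, and $\mathcal W''(0)$ and $\mathcal B(0)$ are symmetric and positive definite.

By the chain rule and the Gagliardo--Nirenberg inequality, the norms of $u$ and $U$ in $L^p$ and in $H^{q,n}$ are comparable. Moreover $\nabla^ju$ is bounded by a sum of products $\prod|\nabla^{j_i}U|$ with $\sum j_i=j$. It therefore suffices to prove Theorem \ref{main} for $U$. From now on the material coordinate is called $x$. We write \eqref{lag} as
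\begin{equation}\label{eqU}
\partial_tU+LU=(0,\dv N(U)),\qquad N(U)=N_1(A)+N_2(A)\nabla w,
\end{equation}
with $N_1=O(|A|^2)$ and $N_2=O(|A|)$. Since $\dv\operatorname{cof}F=0$, the quadratic part of $\dv N_1$ equals
\begin{equation}\label{null}
-\gamma^2\dv\big((\tr A)A^\top\big)+\text{a gradient}.
\end{equation}

For a small fixed dyadic $k_0$, put $f^l=\Delta_{\le k_0}f$ and $f^h=f-f^l$. The operator $L$ acts on pairs whose first component is a gradient.

\begin{lem}\label{lin}
{\rm(i)} For $|\xi|\le8k_0$ we have
\[
e^{-tL}=\sum_{c\in\{\pm1,\pm\beta\}}S_c(t)e^{tr_c}\Pi_c,
\]
where the projections $\Pi_c$ are multipliers of order zero and $r_c$ is a multiplier of order two. For $K\le k_0$, $i\ge0$ and $t\ge0$, the kernel of $r_c^ie^{tr_c}\Delta_{\le K}$ has $L^1$ norm $O(K^{2i})$. If $|c|=\beta$, then $\Pi_c(0,\nabla f)=0$, and the first component $A_c$ of $\Pi_cU$ satisfies $\tr A_c=0$ and $\dv A_c^\top=0$.

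{\rm(ii)} Let $1\le q\le p\le\infty$, $p>1$, $q<\infty$ and $j\ge0$. Then
\[
\|\nabla^je^{-tL}f^l\|_p\les\jp t^{-\sigma(q,p)-j/2}\|f\|_q.
\]
The dyadic pieces with $K\le k\le k_0$ carry an additional factor $e^{-c_0K^2t}$, where $c_0>0$.

{\rm(iii)} $\|e^{-tL}f^h\|_p\les e^{-c_0t}\|f\|_p$ for $1<p<\infty$.

{\rm(iv)} If $\partial_tU+LU=(0,\dv N)$, then a quadratic form $\mathcal L\approx|\hat U(\xi)|^2$ satisfies
\[
\partial_t\mathcal L+c_0\big(|\xi|^2|\hat w|^2+\min\{1,|\xi|^2\}|\hat A|^2\big)\le C|\hat N|^2 .
\]
\end{lem}

Let $U_0\in H^{q,n}$ with $2\le q\le4$, and put
\[
V=e^{-tL}U_0^l,\qquad Y=U-V.
\]
Then $Y(0)\in H^n$, and all derivatives of $V$ belong to $L^4\cap L^\infty$. Hence $N(V)\in H^n$. The only term of $\nabla^nN$ that contains $\nabla^{n+1}w$ has the small coefficient $N_2(A)$. Lemma \ref{lin} (iv) and the contraction principle therefore give a unique local solution with $Y\in C_tH^n$, whose velocity component is in $L^2_tH^{n+1}$. It continues as long as $\|A\|_\infty$ is small and $\|Y\|_{H^n}$ is bounded. On any fixed time interval it exists for small data, and these norms of $Y$ are $O(\|U_0\|_{q,n})$.

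\section{Bilinear Estimates}

In this section $\la$ is large, $\eta>0$ is small, $\Lambda=\la^4$, and $c\in\{\pm1,\pm\beta\}$. We write $a\lea b$ if $a\le C\la^{C_0\eta}b$, where $C_0$ is absolute and $C$ is independent of $\la$. All functions have spectrum in a fixed ball. All their norms, and all bounds to be proved, lie between fixed powers of $\la$. We therefore drop \emph{negligible} errors, that is, those which are $O(\la^{-M})$ for every $M$. A kernel \emph{lives} on a set if it is negligible in $L^1_x\cap L^\infty_x$ outside that set.

A smooth partition of the unit sphere into caps $\kappa$ of size $\theta$ with centers $\omega_\kappa$ gives $\Delta_k=\sum_\kappa\Delta_{k,\kappa}$. As in \cite{SSS}, the kernel of $S_c(t)\Delta_{1,\kappa}$ is $O(\min\{\theta^2,|t|^{-1}\})$ and lives on
\begin{equation}\label{cap}
\cC_\kappa=\big\{(t,-ct\omega+y):|\omega|=1,\ |\omega-\omega_\kappa|\le\la^\eta\theta,\ \theta|y|+|y\cdot\omega_\kappa|\le\la^\eta\big\}.
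\end{equation}
Indeed, for $|t|\le\theta^{-2}$ the phase is linear up to a bounded symbol. For larger $|t|$, convolve Lemma \ref{cl} (i) with the kernel of $\Delta_{1,\kappa}$, and integrate by parts to restrict $\omega$.

We shall use the following \emph{trace principle}. Let $\Pi$ be a bounded multiplier and $\Sigma\subset\R^4$. Suppose that the kernel of $S_c(t)\Pi\Pi^*$ is negligible at differences of points of $\Sigma$ whose times differ by more than $\ell$. Then $TT^*$ gives
\begin{equation}\label{trace}
\|S_c(t)\Pi f\|_{L^2(\Sigma)}^2\les\ell\|f\|_2^2 .
\end{equation}

\subsection{Waves and their fluxes}

A \emph{wave of speed $c$} is either a free wave $W=S_c(t)f$, with energy $E(W)=\|f\|_2^2$, or a superposition
\[
W=\int e^{i\tau t}S_c(t)f_\tau\,d\tau,\qquad E(W)=\Lambda^{-1}\int\jp{\Lambda\tau}^{1+\eta}\|f_\tau\|_2^2\,d\tau<\infty .
\]
This is a norm of Bourgain's type \cite{Bo}, and $\tau$ is called the modulation. Since $\int\|f_\tau\|_2d\tau\les E^{1/2}$, Lebesgue estimates for free waves extend to all waves.

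For $z_0=(t_0,x_0)$, define the flux through the backward sound cone, and a neighborhood of this cone, by
\begin{gather*}
\Fl(W;z_0,J)=\int_{J\cap[0,t_0]}\int_{|x-x_0|=t_0-t}|W|^2\,dS\,dt,\\
\Omega_h=\big\{(t,x):\big||x-x_0|+t-t_0\big|\le h\big\}.
\end{gather*}
Put $W^{(s)}(t)=S_c(s)W(t-s)$ for $s\ge0$. Let $m_H(W)$ be the least $m$ such that
\begin{equation}\label{m}
\|W^{(s)}(t_0)\|^2_{L^2(B(x_0,R))}+\Fl(W^{(s)};z_0,[t_0-R,t_0])\le mR
\end{equation}
for all $s$, all $x_0$ and $0\le t_0,R\le H$. Let $\tilde m_H(W)$ be the least $m$ such that
\begin{equation}\label{mt}
\Fl(W^{(s)};z_0,[0,R])\le mR
\end{equation}
for all $s$, all $z_0$ and $\la\le R\le H$. Bernstein's inequality gives $m_H+\tilde m_H\les E$ and $\|W(t)\|^2_\infty\les\min\{m_H,E\}$ for $0\le t\le H$.

We define a norm $\cY_c$ on superpositions by taking as unit ball the convex hull of the waves which satisfy, with $H=\Lambda$,
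\begin{equation}\label{Y}
\begin{array}{ll}
E\le e=1,\quad m_H\le\la^{-1},\quad\tilde m_H\le\la^{-1}&\text{if }|c|=1,\\[.5ex]
E\le e,\quad m_H\le(\la e)^{-1}\ \text{ for some }e\in[\la^{-1/2},1]\quad&\text{if }|c|=\beta .
\end{array}
\end{equation}
In particular, $\|W\|_{\cY_c}\les\la^{1/2}E^{1/2}$ for every $c$, and $\|W\|_{\cY_c}\les\la^{1/4}E^{1/2}$ for $|c|=\beta$.

Fix a constant $C_1$. An \emph{atom} of speed $c$ is one of the following:
\begin{itemize}
\item[(a)] a superposition satisfying \eqref{Y} with $H=10\la$;
\item[(b)] a free wave $S_c(t)\Delta_{\le2}f$ with $\|f\|_2^2\le e$ and $\|f\|_\infty^2\le\la^{-3}e^{-1}$, where $\la^{-1}\le e\le\la^{C_1}$;
\item[(c)] a function with $\sup_t\|W(t)\|_4\le\la^{-3}$.
\end{itemize}
Types (a) and (b) are preserved, with the same $e$, by averaging spatial translates and the shifts $W^{(s)}$.

Sources $G$ are supported in $\la/2\le t\le2\la$. Put
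\[
\cI_cG(t)=\int_{-\infty}^t\chi\Big(\frac{t-s}\Lambda\Big)S_c(t-s)G(s)\,ds,\qquad
\|G\|_{\cN_c}=\sup_J\|\cI_c(1_JG)\|_{\cY_c},
\]
where $J$ runs over time intervals. With $G_\tau=\int e^{-i\tau s}S_c(-s)G(s)ds$ we have
\[
\cI_cG=\int g(\tau)e^{i\tau t}S_c(t)G_\tau\,d\tau,\qquad|g(\tau)|\les\Lambda\jp{\Lambda\tau}^{-1}.
\]
Splitting the integral at $|\tau|=\la^2$, we get
\begin{equation}\label{EI}
E(\cI_cG)\les\Lambda\int\jp{\Lambda\tau}^{\eta-1}\|G_\tau\|_2^2\,d\tau\lea\sup_\tau\|G_\tau\|^2_2+\la^{-2}\|G\|_{L^2}^2 .
\end{equation}
It follows that
\begin{equation}\label{triv}
\|G\|_{\cN_c}\lea\la\|G\|_{L^2},\qquad\text{and}\qquad\|G\|_{\cN_c}\lea\la^{3/4}\|G\|_{L^2}\ \text{ if }|c|=\beta .
\end{equation}
The aim of this section is the following improvement.

\begin{prop}\label{bil}
Let $W_1,W_2$ be atoms of speeds $c_1,c_2$, and let $\la^{\eta-1}\le k\le2$. Then $\|\Delta_kG\|_{\cN_c}\lea1$ in each of these cases.

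{\rm(i)} $|c|=1$ and $|G|\le|W_1W_2|$.

{\rm(ii)} $|c|=\beta$ and $|G|\le|W_1|H$ with $\|H\|_{L^2}\le1$.

{\rm(iii)} $|c|=\beta$ and $|c_1|=1$. For a spatial derivative $\partial$, either $|c_2|=1$ and $G=\partial(W_1W_2)$, or $|c_2|=\beta$ and $G=(\partial W_1)W_2$.
\end{prop}

We begin with three linear lemmas.

\begin{lem}\label{wt}
Let $|c|=1$ and $\la^{\eta-1}\le k\les1$. Let $\Phi\ge0$ be supported in $[0,3\la]\times\mathcal O$, and assume $\Fl(\Phi;z_0,[t_0-R,t_0])\le MR$ for $x_0\in\mathcal O$ and $t_0,R\le10\la$. Then
\[
\|\Phi\,S_c(t)\Delta_kf\|_{L^2}^2\lea M\|f\|_2^2.
\]
Moreover, if $W_1$ has speed $\pm1$ and $W_2$ is any wave, then
\begin{equation}\label{prod}
\|W_1W_2\|^2_{L^2(0\le t\le3\la)}\lea E(W_1)\,m_{10\la}(W_2).
\end{equation}
\end{lem}
\noindent\textbf{Proof.}
Let $\|f\|_2=1$. Let $\mu$ be the integral of $\Phi^2$ over the set where $a\le|S_c(t)\Delta_kf|<2a$, and let $\mathcal K$ be the kernel of $S_c(t)\Delta_k^2$. By $TT^*$ and symmetry,
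\[
(a\mu)^2\le2\mu\sup_{z\in[0,3\la]\times\mathcal O}\int_{t'<t}|\mathcal K(z-z')|\Phi(z')^2dz'\lea\mu M .
\]
The last step uses Lemma \ref{cl} (i) and a foliation by cones whose vertices are time translates of $z$. Summing over the $O(\log\la)$ relevant dyadic values of $a$ proves the first assertion.

This gives \eqref{prod} except for $\Delta_{\le\la^{\eta-1}}W_1$. For that part, tile $\R^3$ by cubes $Q$ of side $\la$. At each time, $\sum_Q\sup_Q|\Delta_{\le\la^{\eta-1}}W_1|^2\lea\la^{-3}E(W_1)$ and $\int_Q|W_2|^2\les\la\, m_{10\la}(W_2)$. $\blacksquare$

\begin{lem}\label{hardy}
Let $|c|=1$ and $\la^{-1}\le k\les1$. Let $W_h$ be either $\cI_c\Delta_k(1_{\Omega_h}G)$ or $S_c(t)\Delta_k(1_{\Omega_h}(0,\cdot)f)$, and let $W=W_\infty$. Fix $z_0$ and $R$ as in \eqref{m} or \eqref{mt}, with $H=\Lambda$. If
\[
E(W_h)\le Mh\qquad\text{for }k^{-1}\le h\lea R+k^{-1},
\]
then the left-hand side of \eqref{m}, respectively \eqref{mt}, is $\lea MR$.
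\end{lem}
\noindent\textbf{Proof.}
By scaling and conjugation, let $k=c=1$. The ball in \eqref{m} is influenced only by $\Omega_h$ with $h\lea R+1$. Together with Bernstein's inequality, this settles the ball term and the case $R\le1$. For $R\ge1$ it suffices to estimate $\int_\Sigma|W^{(s)}|^2$, where $\Sigma$ is the part of $\Omega_{\la^\eta}$ in the given time interval. We may restrict $\Sigma$ to $\jp{x-x_0}\approx r$ with $r$ dyadic. Its duration is then $\lea\ell:=\min\{r,R\}$.

Take a Whitney decomposition of $S^2\times S^2$ into pairs $(\kappa,\kappa')$ of caps of dyadic size $\theta\ge\ell^{-1/2}$. Their distance is $\approx\la^{2\eta}\theta$, or at most this when $\theta$ is smallest. Let $W_\kappa$ be the sum of the pieces of $W^{(s)}$ over the smallest frequency caps in $\kappa$. Let $\Sigma_{\kappa'}$ be the part of $\Sigma$ where $x-x_0$ has direction in $\kappa'$. Then
\[
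\int_\Sigma|W^{(s)}|^2\lea\sum_{(\kappa,\kappa')}\int_{\Sigma_{\kappa'}}|W_\kappa|^2 .
\]
By the mean value theorem, a difference $(t,x)$ of two points of $\Sigma_{\kappa'}$ satisfies $|t+\omega'\cdot x|\le2\la^\eta$ for a unit vector $\omega'$ within $O(\theta)$ of $\kappa'$. If this difference lies in $\cC_\kappa$, then $|t|(1-\omega\cdot\omega')\lea1$. So \eqref{trace} bounds each term by $\lea\theta^{-2}$ times the energy. For the smallest caps this bound follows from $\theta^{-2}\approx\ell$.

We next locate the sources that influence this term. Start from a point of $\Sigma_{\kappa'}$ with $x-x_0=r'\omega'$, and go back in time by $d\ge0$. By \eqref{cap} for the smallest caps, we arrive at $x_0+\zeta$, where
\[
\zeta=r'\omega'+d\omega+y,\qquad|\omega-\omega'|\lea\theta,\quad|y|\lea\ell^{1/2},\quad|y\cdot\omega|+|y\cdot\omega'|\lea\theta^2\ell .
\]
We have $\max\{\zeta\cdot\omega,\zeta\cdot\omega'\}\le|\zeta|\le|r'\omega'+y|+d$, and $\min\{r',d\}\lea\ell$ for both kinds of time interval. Hence $\big||\zeta|-r'-d\big|\lea\theta^2\ell$. Thus $W$ may be replaced by $W_h$, with $h\lea\theta^2\ell$ independent of $\kappa$. By orthogonality, the sum is $\lea\sum_\theta\theta^{-2}M\theta^2\ell\lea MR$. $\blacksquare$

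\begin{lem}\label{slow}
Let $W=S_c(t)\Delta_kf$ with $|c|=\beta$ and $\la^{-1}\le k\les1$. Then every flux of $W$ is $\les\|f\|_2^2$, and
\[
m_H(W)\lea\sup\big\{r^{-1}\|W(t)\|^2_{L^2(B_r)}:\ 0\le t\le H,\ k^{-1}\le r\lea H\big\},
\]
where $B_r$ is any ball of radius $r$.
\end{lem}
\noindent\textbf{Proof.}
Sound cones are spacelike for $\partial_t^2-\beta^2\Delta$. The energy identity, applied to a primitive of $W$ in time, gives the first assertion. On the region that occurs in \eqref{m}, $W$ is determined by $W(t_0)$ on a ball of radius $\lea R+k^{-1}$. This gives the second assertion for $R\ge k^{-1}$, and Bernstein's inequality gives it for smaller $R$. $\blacksquare$

\subsection{Production of sound waves}

\begin{lem}\label{at}
Let $W$ be an atom of type {\rm(a)} or {\rm(b)} and speed $c$. On $0\le t\le3\la$,
\begin{equation}\label{at1}
m_{10\la}(W)\lea(\la e)^{-1},\qquad\|W\|_{L^\infty}\lea\la^{-1/4},\qquad\|W\|_{L^4}^2\lea\min\{1,e\}.
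\end{equation}
If $|c|=1$, then also $\|W\|_{L^4}\lea\la^{-1/4}$. If $Z=S_{\pm1}(t)\Delta_kg$ with $\|g\|_2=1$ and $\la^{\eta-1}\le k\les1$, then for every $z_0$ and every $h\in[1,\infty]$,
\begin{equation}\label{at2}
\int_{\Omega_h\cap\{0\le t\le2\la\}}|W|^2|Z|\lea\min\{1,(h/\la)^{1/2}\}.
\end{equation}
\end{lem}
\noindent\textbf{Proof.}
For type (b) put $a^2=\la^{-3}e^{-1}$. The part $\Delta_{\le1/\la}W$ is $O(a)$ for $0\le t\le10\la$, and it satisfies all the claims by H\"older's inequality. So we may assume that $W$ has a single dyadic frequency at least $1/\la$. A spherical shell with radius and thickness $h$ both $\lea\la$ has volume $\lea\la^2h$. Lemma \ref{hardy}, or Lemmas \ref{cl} (i) and \ref{slow}, therefore give $m_{10\la}\lea a^2\la^2=(\la e)^{-1}$.

The $L^\infty$ bound follows from Bernstein's inequality. For $|c|=1$, \eqref{prod} gives $\|W\|^4_{L^4}\lea\la^{-1}$. By rescaling time, the same holds for shear atoms of type (b). For type (a) we have $e\le1$. Lemma \ref{cl} (ii) now completes the proof of \eqref{at1}.

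On any set $\Omega$ we have $\int_\Omega|W|^2|Z|\le\|W\|_{L^2(\Omega)}\|WZ\|_{L^2(\Omega)}$. By \eqref{prod} the last factor is $\lea(\la e)^{-1/2}$. This proves \eqref{at2} for $h\ge\la$. It also proves it for shear atoms and for sound atoms of type (a), since their fluxes over $[0,2\la]$ are $\lea e$, so that $\|W\|^2_{L^2(\Omega_h)}\lea he$.

There remain sound atoms of type (b), with $h\le\la$. The part of $\Omega_h$ where $|x-x_0|\le4h$ has duration $O(h)$ and is treated in the same way. Let $\Omega$ be the part where $|x-x_0|\approx r\ge4h$, and put $\ell=\min\{r,\la\}$. Split $f$ dyadically according to $\big||x-x_0|-t_0\big|\approx h'$, the first piece being the one where this distance is at most $h'=4h$. Only $\lea1$ pairs $(r,h')$ contribute. For the corresponding wave $W'$ we have
\[
\|W'\|^2_{L^2(\Omega)}\lea h\ell e/h'.
\]
For the first piece this follows from the duration of $\Omega$. For the others, apply Lemma \ref{hardy} with $M\approx e/h'$ to the cones that foliate $\Omega_h$.

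Now let $|x_1-x_0|\approx r$. In the coordinates $\rho_i=|x-x_i|$, the volume element is $2\pi\rho_0\rho_1|x_1-x_0|^{-1}d\rho_0d\rho_1$. So a shell about $x_1$, with radius and thickness $h''$ both $\lea\la$, meets the support of the piece of $f$ in volume $\lea\la^2h'h''/\ell$. Lemmas \ref{hardy} and \ref{wt} give
\[
\|W'Z\|^2_{L^2(\Omega)}\lea a^2\la^2h'/\ell.
\]
The product of the last two bounds is $h/\la$. $\blacksquare$

\medskip
The bound $\|W\|_{L^4}\lea\la^{-1/4}$ for type (b) is a form of the $L^4$ local smoothing estimate, which is known from the work of Bourgain and Demeter \cite{BD}.

\medskip
\noindent\textbf{Proof of Proposition \ref{bil} (i).}
In all three parts of the proposition, atoms of type (c) are handled by \eqref{at1} and \eqref{triv}, so we disregard them. We have $|G|\le|W_1|^2+|W_2|^2$. Duality, \eqref{at2} and \eqref{EI} give
\[
E(\cI_c\Delta_k(1_{\Omega_h}1_JG))\lea\min\{1,h/\la\}.
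\]
Lemma \ref{hardy} then gives $m_\Lambda+\tilde m_\Lambda\lea\la^{-1}$. $\blacksquare$

\subsection{Production of shear waves}

Let $|c|=\beta$. The next lemma requires transversality of only one factor.

\begin{lem}\label{tube}
Let $\la^{-1}\le k\les1$ and $\la^{-1}\les\alpha\le1$, and let $\kappa$ run over caps of size $\theta_1=\la^{-2\eta}\alpha$. Let $\Phi$ be supported in $0\le t\le3\la$, with $\int_Q\Phi^2\le Mh^2$ for all cubes $Q\subset\R^4$ of side $h\le\la$. Consider the free wave
\[
W(t)=\sum_\kappa\int S_c(t-s)\Delta_{k,\kappa}G_\kappa(s)\,ds,\qquad|G_\kappa|\le\Phi H_\kappa .
\]

{\rm(i)} If $\alpha=1$ and $\|H_\kappa\|_{L^2}\le1$, then $m_\Lambda(W)\lea M$.

{\rm(ii)} Suppose that each $H_\kappa^2$ has the form $\sum_b|S_{c'}(t)f_b|^2$ with $\sum_b\|f_b\|_2^2\le e$. Suppose that the spectrum of $f_b$ lies in a cube of side $\la^{-2\eta}k$ whose center $\xi_b$ satisfies
\begin{equation}\label{tv}
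|\xi_b|\approx k/\alpha,\qquad\big|c'\omega_\kappa\cdot\xi_b/|\xi_b|-c\big|\gtrsim\alpha .
\end{equation}
Then $m_\Lambda(W)+\la^{-1}E(W)\lea k\alpha^{-5}Me$.
\end{lem}
\noindent\textbf{Proof.}
Rescale to $k=1$. This produces a factor $k^2$ in (i) and a factor $k$ in (ii). The duration of the source and the largest admissible cube now have size $\ell=k\la\ge1$.

\emph{Step 1: traces.} A \emph{sheet} for $\kappa$ is a set $\{|ct+\omega_\kappa\cdot x-g(x)|\le1\}$, where $g$ has Lipschitz constant $O(\la^{-\eta}\alpha)$. For a cube $Q$ of side $h\ge1$, put
\[
\mathfrak e(Q)=\sup_\Sigma\int_{\Sigma\cap Q}H_\kappa^2,
\]
the supremum being over sheets. Let $\mathcal E=1$ in case (i) and $\mathcal E=\alpha^{-2}e$ in case (ii). We claim that
\begin{equation}\label{sum}
\sum_Q\mathfrak e(Q)\lea(r/h)\,\mathcal E
\end{equation}
when $Q$ runs over the lattice cubes of side $h\le r$ within distance $\lea r$ of one sheet.

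In case (i) this is clear. In case (ii), the kernel of $S_{c'}(t)$ localized to the cube $b$ lives on
\[
\big|x+c't\,\xi_b/|\xi_b|\big|\les\la^{-\eta}\alpha|t|+\la^{3\eta}.
\]
By \eqref{tv}, the trace principle applies to every sheet with constant $\lea\alpha^{-1}$. Use it with data taken at a time of $Q$, localize these data by finite speed of propagation, and average over that time. We get
\begin{equation}\label{loc}
\mathfrak e(Q)\lea(\alpha h)^{-1}\int_{\la^{4\eta}Q}H_\kappa^2 .
\end{equation}
The enlarged cubes are covered by $\lea r$ sheets, so a second use of the trace principle proves \eqref{sum}.

If $\kappa'$ is a cap of size $\theta\le\theta_1$ that meets $\kappa$, then $\cC_{\kappa'}$ is covered by $\lea1$ sheets. Indeed, let $g_+(x)$ and $g_-(x)$ be the supremum and infimum of $\omega\cdot x$ over unit vectors with $|\omega-\omega_{\kappa'}|\le\la^\eta\theta$. On $\cC_{\kappa'}$ we have $|ct+g_\pm(x)|\lea1$ for one of the two signs.

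\emph{Step 2: localization.} By Lemma \ref{slow} we must estimate $W(t_0)$ on a ball $B_r$. First let $r\ge\theta_1^{-1}$. Restrict the source to $|s-t_0|\approx R$ with dyadic $R>r$, or to $|s-t_0|\le R=r$. Subdivide each $\kappa$ into caps $\kappa'$ of size
\[
\theta=\min\{\theta_1,\max\{r/R,1/r\}\}.
\]
Since $\theta r\ge1$, the resulting pieces $W_{\kappa'}$ are almost orthogonal on $B_r$:
\[
\|W(t_0)\|^2_{L^2(B_r)}\lea\sum_{\kappa}\sum_{\kappa'}\|W_{\kappa'}(t_0)\|^2_{L^2(B)},\qquad B=\la^\eta B_r .
\]
In the term $\kappa'$ we may restrict the source further to the part $\mathcal T_{\kappa'}$ of $\{t_0\}\times B-\cC_{\kappa'}$ in its time interval. This set lies in a tube of radius $\lea r+\theta R$. For fixed $\kappa$ these tubes overlap $\lea1$ times, because either $\theta R\ge r$ or there are $O(1)$ of them. All the sets $\mathcal T_{\kappa'}$ lie within distance $\lea r$ of two sheets. We show that the sum over $\kappa'$ is $\lea rM\mathcal E$.

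\emph{Step 3: $R\le r^2$.} The tubes have radius $\lea r$. Let $\mathcal K$ be the kernel of $S_c(t)$ times the squared multiplier of $\kappa'$. By $TT^*$ and the Cauchy--Schwarz inequality, the restricted source produces energy at most
\[
\iint_{\mathcal T_{\kappa'}\times\mathcal T_{\kappa'}}|\mathcal K(z-z')|\,\Phi(z)^2H_\kappa(z')^2\,dz\,dz' .
\]
Split this integral into $|t-t'|\le d=\theta^{-2}$ and $|t-t'|\approx d>\theta^{-2}$. On each part $|\mathcal K|\les d^{-1}$. Use cubes of side $h=\min\{d,r,\ell\}$. If $z'$ lies in a cube $Q'$, then $z$ lies in one of $\lea d/h$ cubes. For $h=d$ this follows from \eqref{cap}, and for $h=r$ from the radius of the tube. For $h=\ell$, \eqref{cap} gives $\lea(1+(\theta h)^{-1})^2\les d/h$ cubes. So this part is
\begin{equation}\label{rng}
\lea d^{-1}\cdot\frac dh\cdot Mh^2\sum_{Q'}\mathfrak e(Q')=Mh\sum_{Q'}\mathfrak e(Q'),
\end{equation}
where $Q'$ meets $\mathcal T_{\kappa'}$. Summing over $\kappa'$ and using \eqref{sum}, we obtain $rM\mathcal E$.

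\emph{Step 4: $R>r^2$.} Now $\theta=1/r$. For $x\in B$ put $\mathcal T^x=\mathcal T_{\kappa'}\cap((t_0,x)-\cC_{\kappa'})$. Then
\[
|W_{\kappa'}(t_0,x)|^2\les R^{-2}\int_{\mathcal T^x}\Phi^2\int_{\mathcal T^x}H_\kappa^2 .
\]
The last integral is $\lea\sum\mathfrak e(Q)$, summed over the cubes of side $r$ that meet $\mathcal T_{\kappa'}$. A given point belongs to $\mathcal T^x$ for a set of $x\in B$ of measure $\lea r^2$.

We also have $\int_{\mathcal T_{\kappa'}}\Phi^2\lea MR^2/r$. If $R/r\le\ell$, cover $\mathcal T_{\kappa'}$ by $\lea r$ cubes of side $R/r$. Otherwise note that it has duration $O(\ell)$, width $\lea R/r$ and thickness $\lea r$, and cover it by $\lea(R/r\ell)^2(1+r/\ell)$ cubes of side $\ell$. Integrating over $B$, summing over $\kappa'$ and using \eqref{sum}, we again obtain $rM\mathcal E$.

\emph{Step 5: conclusion.} There are $\lea\alpha^{-2}$ caps $\kappa$. For $1\le r<\theta_1^{-1}$ we enlarge the ball, at a cost $\lea\alpha^{-1}$. Thus $m_\Lambda(W)\lea\alpha^{-3}M\mathcal E$. To bound $E(W)$ in (ii), repeat Step 3 without localization, with $\theta=\theta_1$ and $h=\min\{d,\ell\}$. By \eqref{loc}, the right-hand side of \eqref{rng} is then $\lea\alpha^{-1}\ell Me$ for each $\kappa$. $\blacksquare$

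\medskip
The representation of $\cI_c$ preceding \eqref{EI} gives a criterion for $\|G\|_{\cN_c}\lea1$. It suffices that $\|G\|_{L^2}\lea1$ and that, for some $e\le1$, all the free waves $S_c(t)(1_JG)_\tau$ satisfy
\begin{equation}\label{crit}
E\lea e,\qquad m_\Lambda\lea(\la e)^{-1}.
\end{equation}

\noindent\textbf{Proof of Proposition \ref{bil} (ii).}
Let $e_i$ be the parameter of $W_i$. The dual of Lemma \ref{cl} (ii) and \eqref{at1} give $E\les\|G\|_{L^{4/3}}^2\lea\min\{1,e_1\}$. Lemma \ref{tube} (i) with $\Phi=|W_1|$ gives $m_\Lambda\lea(\la e_1)^{-1}$. Thus \eqref{crit} holds. $\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{bil} (iii).}
Decompose $W_i$ into dyadic frequencies $k_i\ge1/\la$, the lowest piece including all smaller frequencies. Let $\bar k=\max\{k,k_1,k_2\}$. Put $k_*=k$ if $|c_2|=1$, and $k_*=k_1$ if $|c_2|=\beta$. It suffices to treat $k_*\Delta_k(W_1W_2)$. By Lemma \ref{at},
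\begin{equation}\label{L2}
\|W_1W_2\|_{L^2(0\le t\le3\la)}\lea\la^{-1/4}.
\end{equation}
So by \eqref{triv} we may assume $k_*\ge\la^{2\eta-1/2}$. Put $\mu=\la^{-2\eta}k_*^2/\bar k\gtrsim\la^{2\eta-1}$.

\emph{Step 1: high modulations.} Take $0\le\varphi\in C_c^\infty(0,1)$ with integral $1$, and put $\bar W_i=\int\mu\varphi(\mu s)W_i^{(s)}ds$. This is an atom with the same parameter, and its modulations above $\la^\eta\mu$ are negligible. For type (b) we have $\bar W_i=W_i$. For type (a), $E(W_i)\les1$ gives
\[
k_*\|W_i-\bar W_i\|_{L^2}\les k_*\mu^{-1/2}\lea1.
\]
By part (ii) we may thus replace $W_i$ by $\bar W_i$, and we drop the bars.

Let $G=k_*\chi_1(t/\la)\Delta_k(W_1W_2)$, where $\chi_1\in C_c^\infty(0,3)$ equals $1$ on $[1/2,2]$. Split $G=G'+G''$ by the cutoff $\chi(\tau/\mu)$ in the modulation relative to $S_c$. Multiplication by $1_J$ is bounded on $H^{(\eta-1)/2}(\R)$, uniformly in $J$. Hence the first inequality of \eqref{EI}, together with \eqref{L2}, gives
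\[
E(\cI_c1_JG'')\lea\mu^{-1}\|G\|_{L^2}^2\lea\la^{-1/2}.
\]
This is acceptable for $\cY_c$. For the other part, $(1_JG')_\tau=\int\psi(s)S_c(-s)G(s)ds$, where $\psi$ is bounded and has time frequencies $O(\mu)$.

\emph{Step 2: resonances.} Only frequencies $\xi=\xi_1+\xi_2$ with
\begin{equation}\label{res}
\big|c_1|\xi_1|+c_2|\xi_2|-c|\xi|\big|\les\la^{-\eta}k_*^2/\bar k
\end{equation}
contribute to the last integral. Put $\xi_*=\xi$ if $|c_2|=1$, and $\xi_*=\xi_1$ if $|c_2|=\beta$. In both cases, expanding the squares gives
\[
(c|\xi|-c_2|\xi_2|)^2-|\xi_1|^2=2c_2|\xi||\xi_2|\,\Theta-\gamma^2|\xi_*|^2,\qquad
\Theta=c_2\frac{\xi\cdot\xi_2}{|\xi||\xi_2|}-c .
\]
So \eqref{res} implies $|\xi||\xi_2||\Theta|\approx k_*^2$.

If $|c_2|=1$, it follows that $|\xi_2|\approx\bar k$ and $|\Theta|\approx k/\bar k$. If $c_2=c$, the left-hand side of \eqref{res} is at least $(1-\beta)|\xi_1|$, and there is no resonance. If $c_2=-c$, then $|\xi_1|\approx\bar k$, hence $k\approx k_1\approx k_2$ and $|\Theta|\approx1$. In all resonant cases, therefore,
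\[
k_*\approx k,\qquad|\xi_2|\approx\bar k,\qquad|\Theta|\approx\alpha:=k/\bar k\gtrsim k .
\]

\emph{Step 3: the resonant part.} Split the output into caps $\kappa$ of size $\la^{-2\eta}\alpha$, and split $W_2$ into frequency cubes $b$ of side $\la^{-2\eta}k$. By Step 2, only pairs $(\kappa,b)$ satisfying \eqref{tv} with $c'=c_2$ contribute. The piece $W_{2,b}$ interacts only with a smooth projection $W_{1,b}$ of $W_1$ to a ball of radius $O(k)$ about $-\xi_b$. Bessel's inequality gives
\[
\Phi^2:=\sum_b|W_{1,b}|^2\lea|W_1|^2*_xk^3\jp{kx}^{-4}.
\]
So $\Phi$ satisfies the assumption of Lemma \ref{tube} with $M\lea(\la e_1)^{-1}$. Write $W_2$ as a superposition of free waves and apply the Cauchy--Schwarz inequality in $b$. Lemma \ref{tube} (ii) then shows that $S_c(t)(1_JG')_\tau$ satisfies
\begin{equation}\label{one}
\la m_\Lambda+E\lea k^3\alpha^{-5}e_2/e_1\les k^{-2}e_2/e_1 .
\end{equation}
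On the other hand, \eqref{prod} gives
\begin{equation}\label{two}
E\les\la k^2\|W_1W_2\|^2_{L^2(0\le t\le3\la)}\lea k^2e_1/e_2 .
\end{equation}
Finally, $E\lea1$. For $|c_2|=1$ this follows from the first inequality of \eqref{two} and $\|W_i\|_{L^4}\lea\la^{-1/4}$. For $|c_2|=\beta$ we have $\alpha\approx1$, and it follows by multiplying \eqref{one} and \eqref{two}. Thus \eqref{crit} holds with $e=\min\{1,k^2e_1/e_2\}$. $\blacksquare$

\section{Proof of Theorem \ref{main} (i)}

Put
\[
\delta=\frac2q-\frac12\in\Big(0,\frac12\Big),\qquad\delta_0=\frac14\min\Big\{\delta,\frac12-\delta\Big\}.
\]
We choose, in this order, $\eta$ small in terms of $\delta_0$ and $n$, an exponent $b$ large, a dyadic $T_0$ large, and $\epsilon$ small. In a power $T^C$, the constant $C$ is independent of $b$.

For dyadic $T\ge T_0$, put
\[
K_i=T^{-\frac12+i\eta},\qquad K=K_5,\qquad\la=KT .
\]
The \emph{$T$-variables} are $K(t,x)$, with unchanged amplitudes. They turn $[T/2,2T]$ into $[\la/2,2\la]$, and all norms of Section 5 are taken in these variables. On a subinterval $J$, let the unit ball of $\cX_c$ be the closed convex hull in $L^4(J\times\R^3)$ of the functions $1_{J'}(t)W$, where $J'$ is an interval and $W$ is an atom of speed $c$. Put
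\[
\|U\|_\cX=\sum_c\|\Pi_cU\|_{\cX_c},\qquad\|N\|_{\cN(J)}=\sum_c\|1_J\Pi_c\Delta_{\le1}(0,\dv N)\|_{\cN_c}.
\]
By \eqref{at1}, in the $T$-variables,
\begin{equation}\label{X}
\la^{1/4}\|U\|_{L^\infty}+\|U\|_{L^4}\lea\|U\|_\cX .
\end{equation}

\begin{lem}\label{nl}
If $\|U\|_\cX,\|U'\|_\cX\le1$, then
\[
\|N(U+U')-N(U)\|_{\cN}\lea(\|U\|_\cX+\|U'\|_\cX)\|U'\|_\cX .
\]
\end{lem}
\noindent\textbf{Proof.}
In the $T$-variables the term $N_2(A)\nabla w$ carries a factor $K\lea\la^{-1}$. At output frequencies below $\la^{\eta-1}$ the divergence provides the same factor. Both are covered by \eqref{triv} and \eqref{X}. For the rest, Proposition \ref{bil} (i) applies when $|c|=1$.

When $|c|=\beta$, the cubic remainder is $O(|U'|(|U|+|U'|)^2)$, and part (ii) applies. For the quadratic part, split $A=A_P+A_S$ into its components of speeds $\pm1$ and $\pm\beta$. By Lemma \ref{lin} (i), $\Pi_c$ removes the gradient in \eqref{null}, and
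\[
\dv\big((\tr A)A^\top\big)=\dv\big((\tr A_P)A_P^\top\big)+A_S^\top\nabla\tr A_P .
\]
These are the two forms in part (iii). $\blacksquare$

\medskip
Let $\epsilon_1=C(T_0)\|U_0\|_{q,n}\le1$. On an interval of existence $[0,T^*]$ we assume
\begin{align}
\|N(U)\|_{\cN([T/2,2T]\cap[0,T^*])}&\le\epsilon_1T^{-2\delta+\delta_0}&&\text{for dyadic }T\ge T_0,\label{H1}\\
\|1_{|D|>t^{-1/2+2\eta}}Y(t)\|_{H^n}&\le\epsilon_1t^{-b}&&\text{for }T_0\le t\le T^*.\label{H2}
\end{align}
The left-hand sides are continuous in $T^*$ and $t$, the first by \eqref{triv}. If $C(T_0)$ is large, the local theory gives both bounds with a factor $\frac12$ for $T\le2T_0$ and $t\le4T_0$. We shall gain the same factor for $T\ge4T_0$.

\begin{lem}\label{low}
Under \eqref{H1}, on $[T/2,2T]\cap[0,T^*]$ we have
\[
\|\Delta_{\le K/2}U\|_\cX\lea\epsilon_1T^{-\delta},\qquad\|\Delta_{\le K/2}Y(t)\|_q\lea\epsilon_1T^{-\sigma(q,q)-\delta_0}.
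\]
Here the cutoff and the $L^q$ norm refer to the original variables.
\end{lem}
\noindent\textbf{Proof.}
We first remove the damping. By Lemma \ref{lin} (i), the kernel of $1_{t>s}\,r_c^ie^{(t-s)r_c}\Delta_{\le K/2}$, as a function of $t\le2T$ with values in $L^1_x$, has total variation $\lea T^{-i}$. Such an operator acts on $\cX_c$ with norm $\lea T^{-i}$. For $J=[s_0,s_1]$, Fubini's theorem gives
\begin{equation}\label{damp}
\begin{split}
\int_{J\cap\{s<t\}}S_c(t-s)e^{(t-s)r_c}G(s)\,ds={}&e^{(t-s_0)r_c}\cI_c(1_JG)(t)\\
&-\int_J1_{t>s}\,r_ce^{(t-s)r_c}\cI_c(1_{[s,s_1]}G)(t)\,ds .
\end{split}
\end{equation}
So it is enough to estimate undamped waves.

Consider $V$. In the $T$-variables its data $f$ have $\|f\|_q\les\epsilon_1K^{3/q}$. Normalize $\|f\|_q=1$. The part where $|f|>\la^{-1/q}$ has $L^2$ norm at most $\la^{1/2-1/q}$. After a time cutoff at scale $\Lambda$, its wave has $\cY_c$ norm $O(\la^{1-1/q})$. The part where $|f|\approx a\le\la^{-1/q}$ gives $O(\la^{3/4}a^{1-q/4})$ times an atom of type (b). Since $q<4$, the dyadic sum of these coefficients is $O(\la^{1-1/q})$. The values below a large negative power of $\la$ give an atom of type (c), and this fixes $C_1$. Therefore
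\[
\|\Delta_{\le K/2}V\|_\cX\lea\epsilon_1K^{3/q}\la^{1-1/q}\lea\epsilon_1T^{-\delta}.
\]

Next, $Y$ is the sum of $e^{-(t-T_0)L}Y(T_0)$ and of the Duhamel integrals over $[T',2T']$, $T_0\le T'\le T$. Write $T'=T^s$ and $\varrho=(T'/T)^{1/2}$. Take a wave that satisfies \eqref{Y} in the $T'$-variables. Passing to the $T$-variables multiplies lengths by $\varrho$, up to $\la^{O(\eta)}$. Thus $E$ is multiplied by $\lea\varrho^3$, and $m$ and $\tilde m$ by $\lea\varrho^2$.

If $s\ge\frac12$, the old horizon $\Lambda$ extends beyond time $10T$. After the frequency cutoff, the wave then has $\cX_c$ norm $\lea\varrho^{1/2}$. At each time its $L^q$ norm is
\[
\les\big(E^{2-q/2}(mE)^{q/2-1}\big)^{1/q}\lea\varrho\,\la^{1/q-1/2}.
\]
If $s\le\frac12$, we use only its $L^2$ norm at time $2T'$. The two bounds become $\la^{1/2}\varrho^{3/2}$ and $\varrho^{3/2}$. The term with $Y(T_0)$ corresponds to $s=0$.

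By \eqref{H1} these bounds are to be multiplied by $\epsilon_1T^{-2\delta s+\delta_0}$. The exponents are affine in $s$ on each half of $[0,1]$. Evaluating them at $s=0,\frac12,1$ gives $\lea\epsilon_1T^{-\delta}$ for the $\cX$ norm and $\lea\epsilon_1T^{-1/8-5\delta/4-\delta_0}$ for the $L^q$ norm. Returning to the original variables multiplies the latter by $K^{-3/q}$. $\blacksquare$

\medskip
The frequencies of $V$ above $K_1$ are negligible by Lemma \ref{lin} (ii). So \eqref{X}, \eqref{H2} and Lemma \ref{low} give
\begin{equation}\label{sup}
\|U(t)\|_\infty\les\epsilon_1T^{-1/8},\qquad\|U(t)\|_4\les\epsilon_1T^C .
\end{equation}
They also give $\|N(U)-N(\Delta_{\le K/2}U)\|_2\les\epsilon_1T^{-b}$. Hence $\|N(U)\|_\cN\lea\epsilon_1T^{-2\delta}$ by Lemma \ref{nl}, which improves \eqref{H1}.

To improve \eqref{H2}, fix $t_1\in[T,2T]$ with $t_1\le T^*$. We first treat the frequencies between $K_2$ and $K_4$.

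\begin{lem}\label{gap}
For $3T/4\le t\le t_1$ we have $\|1_{K_2/2\le|D|\le K_4}Y(t)\|_2\les\epsilon_1T^{C-2b}$.
\end{lem}
\noindent\textbf{Proof.}
By \eqref{sup} there is $d=d(b)$ such that, on low frequency parts of $U$, the functions $N$ and $DN$ differ from their Taylor polynomials of degree $d$ by $O(\epsilon_1T^{-2b})$ in $H^n$. Let $j_0$ be an integer with $j_0\geq 4b/\delta+2$. For $1\le j\le j_0$ put
\begin{gather*}
B_j=\Delta_{\le(4d)^jK_4}-\Delta_{\le(4d)^{-j}K_2},\qquad J_j=\Big[\frac{3T}4-\frac{jT}{4j_0},\,t_1\Big],\\
a_j=\|B_jN(U)\|_{\cN(J_j)}.
\end{gather*}
For large $T_0$ all these bands lie in $[K_1,K/2]$. In such a band, whatever happens before $J_{j+1}$ has a negligible effect on $J_j$. So \eqref{damp} gives $\|B_{j+1}U\|_\cX\lea a_{j+1}+\epsilon_1T^{-2b}$ on $J_j$.

Write $U=U_-+U_\circ+U_+$, where $U_\circ=B_{j+1}U$, and $U_-$ and $U_+$ contain the lower and higher frequencies. Then
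\[
N(U)=N(U_-)+DN(U_-)U_++\big[N(U_-+U_\circ)-N(U_-)\big]+\mathcal R .
\]
By \eqref{H2}, $\|\mathcal R\|_2\les T^{C-b}(\|U_\circ\|_\cX+\epsilon_1T^{-b})$. The Taylor polynomials of the first two terms have no spectrum in the band of $B_j$. Lemmas \ref{nl} and \ref{low} apply to the bracket. We obtain
\[
a_j\le T^{-\delta/2}a_{j+1}+\epsilon_1T^{C-2b}.
\]
Since $a_{j_0}\les\epsilon_1$, it follows that $a_1\les\epsilon_1T^{C-2b}$. The norm $\cY_c$ controls the $L^2_x$ norm, so \eqref{damp} finishes the proof. $\blacksquare$

\medskip
Above $K_4$ the nonlinearity is not a small perturbation. Put $\Pi=1_{|D|>K_4}$, $\omega=K_3$ and $\kappa=K_3^2$. Let $a_0=\mathcal W''(0)$ and $b_0=\mathcal B(0)$.

\begin{lem}\label{act}
Let $a_1,b_1,e_1$ be real coefficient tensors on $\R^4$, with $a_1$ symmetric, $|a_1|+|b_1|\les T^{-1/8}$ and $|e_1|\les\omega$. Assume that $a_1$ and $b_1$ have time frequencies in $[-\omega,\omega]$ and tend to zero uniformly as $t\to\infty$. Let $\zeta=\Pi\zeta$ be a finite energy solution of
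\[
\partial_t^2\zeta=\Pi\dv\big((a_0+a_1+e_1)\nabla\zeta+(b_0+b_1)\nabla\partial_t\zeta+f\big),\qquad t<t_1,
\]
where $\zeta$ and $f$ vanish for $t<0$. Then $\|e^{\kappa t}\nabla\zeta\|_{L^2(t<t_1)}\les K_4^{-1}\|e^{\kappa t}f\|_{L^2(t<t_1)}$.
\end{lem}
\noindent\textbf{Proof.}
Continue $\zeta$ beyond $t_1$ with $e_1=f=0$. By Lemma \ref{lin} (iv) it eventually decays at a rate $\gtrsim K_4^2\gg\kappa$. So $\tilde\zeta=e^{\kappa t}\zeta$, $g=\nabla\tilde\zeta$ and $\partial_tg$ belong to $L^2(\R^4)$. The function $\tilde\zeta$ solves the same equation with $\partial_t$ replaced by $\partial_t-\kappa$ and $f$ by $\tilde f=e^{\kappa t}f$.

Let $a_0(\xi),b_0(\xi)\approx|\xi|^2$ be the symbols of $-\dv a_0\nabla$ and $-\dv b_0\nabla$. The constant coefficient part of the equation has the symbol
\[
\big(a_0(\xi)-\kappa b_0(\xi)+\kappa^2-\tau^2\big)+i\tau\big(b_0(\xi)-2\kappa\big).
\]
Below, all norms are in $L^2(\R^4)$, and $g_r=1_{|D_t|\le r}\,g$. If $c_1$ is small and $r\le c_1K_4$, testing with $1_{|D_t|\le r}\tilde\zeta$ gives
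\[
\|g_r\|\les T^{-1/8}\|g_{r+\omega}\|+\omega\|g\|+\|\tilde f\| .
\]
Using this three times for $g_\omega$ and once for $g_{c_1K_4}$, we find
\begin{equation}\label{ell}
\|g_\omega\|\les T^{-3/8}\|g\|+\|\tilde f\|,\qquad K_4\|g\|^2\les\||D_t|^{1/2}g\|^2+\|\tilde f\|^2 .
\end{equation}

Now test with $\operatorname{sgn}(D_t)\tilde\zeta$ and take imaginary parts. The constant coefficient part gives $\gtrsim\||D_t|^{1/2}g\|^2$. Since $a_1$ is symmetric, it enters only through $[\operatorname{sgn}(D_t),a_1]$. This commutator acts only between time frequencies in $[-\omega,\omega]$. For $b_1$, split the $\tau$-axis into intervals of length $\omega$, of which only neighbors interact. Therefore
\[
\||D_t|^{1/2}g\|^2\les\|g_\omega\|^2+T^{-1/8}\||D_t|^{1/2}g\|^2+\omega\|g\|^2+\|\tilde f\|\|g\| .
\]
As $T^{-3/4}+\omega\ll K_4$, this and \eqref{ell} prove the lemma. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{main} (i).}
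On $[3T/4,t_1]$ put $U^\flat=\Delta_{\le K_2}U$ and $Z=\Pi Y=(\nabla\zeta,\partial_t\zeta)$. By Lemma \ref{gap}, \eqref{H2} and Taylor expansion,
\begin{equation}\label{linz}
\Pi N(U)=\Pi\big(N_1'(A^\flat)\nabla\zeta+N_2(A^\flat)\nabla\partial_t\zeta+(N_2'(A^\flat)\nabla\zeta)\nabla w^\flat\big)+O_{L^2_x}(\epsilon_1T^{C-2b}).
\end{equation}

We smooth the coefficients in time. Up to $O(T^{-b})$ in $L^\infty$, $U^\flat$ solves
\[
\partial_tU^\flat=-LU^\flat+\Delta_{\le K_2}(0,\dv N(U^\flat)).
\]
This is an ordinary differential equation in the space of bounded functions with spectrum in $|\xi|\le2K_2$. Its vector field vanishes at $0$, and near $0$ all its derivatives are $O(K_2)$. Solve it exactly on intervals of length $4/K_2$, starting from the values of $U^\flat$ at times spaced by $1/K_2$, and glue by a partition of unity. This gives $\tilde U$, compactly supported in time, with $|\partial_t^i\tilde U|\les K_2^iT^{-1/8}$ for every $i$ and $|\tilde U-U^\flat|\les T^{-b}$ on $[3T/4,t_1]$. Put
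\[
a_1=\chi(2D_t/\omega)N_1'(\tilde A),\qquad b_1=\chi(2D_t/\omega)N_2(\tilde A).
\]
Since $\omega=T^\eta K_2$, these differ from the first two coefficients in \eqref{linz} by $O(T^{-b})$. By \eqref{H2} we may substitute them in \eqref{linz}. The tensor $a_1$ is symmetric because $N_1'=\mathcal W''-\mathcal W''(0)$. The third coefficient is $O(K_2)$.

Apply Lemma \ref{act} to $\zeta$ times a cutoff that rises from $0$ to $1$ on $[3T/4,7T/8]$. The weight makes the errors from the cutoff negligible, and we get
\begin{equation}\label{zeta}
\int_{7T/8}^{t_1}e^{2\kappa(t-t_1)}\|\nabla\zeta\|_2^2\,dt\les\epsilon_1^2T^{C-4b}.
\end{equation}
Let $\mathcal D=\|\nabla\zeta\|_{H^n}+\|\nabla\partial_t\zeta\|_{H^n}$. Since $H^n$ is an algebra, \eqref{sup}, \eqref{H2} and Lemma \ref{gap} give $\|\Pi N(U)\|_{H^n}\les T^{-1/8}\mathcal D+\epsilon_1T^{C-2b}$. By Lemma \ref{lin} (iv), a functional $\mathcal L\approx\|Z\|_{H^n}^2$ satisfies
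\[
\mathcal L'+c_2\mathcal D^2\les\|\nabla\zeta\|_2^2+\epsilon_1^2T^{C-4b},\qquad\mathcal D^2\gtrsim K_4^2\mathcal L,
\]
with $c_2>0$. Together with \eqref{zeta}, this yields $\|Z(t_1)\|_{H^n}\les\epsilon_1T^{C-2b}$. In view of Lemma \ref{gap}, \eqref{H2} is improved when $b>C+1$.

By continuity and \eqref{sup}, the solution is global, and \eqref{H1} and \eqref{H2} hold for all times. Lemma \ref{low}, Bernstein's inequality and \eqref{H2} now give
\[
\|\nabla^jY(t)\|_p\les\epsilon_1\jp t^{-\sigma(q,p)-\frac j2-\frac{\delta_0}2},\qquad q\le p\le\infty,\quad j\le n-2 .
\]
Adding the estimate of Lemma \ref{lin} (ii) for $V$, we obtain \eqref{dec}. $\blacksquare$

\section{Proof of Theorem \ref{main} (ii)}

For $j=0,1,2$, Moser's inequalities give
\begin{equation}\label{mos}
\|\nabla^jN\|_2\les\|A\|_\infty\|\nabla^{j+1}w\|_2+(\|A\|_\infty+\|\nabla w\|_\infty)\|\nabla^jA\|_2 .
\end{equation}
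The dissipation in Lemma \ref{lin} (iv) at the level of $H^2$ controls $\|A\|_\infty+\|\nabla w\|_\infty$ in $L^2_t$. The usual continuation argument therefore gives a global solution. For $s\le t$ it satisfies
\[
\|U(t)\|_{H^2}^2+\int_s^t\|\nabla U\|^2_{H^1}\les\|U(s)\|^2_{H^2},\qquad\|\nabla U(t)\|_{H^1}\les\|\nabla U(s)\|_{H^1}.
\]
Consequently
\begin{equation}\label{grad}
\|\nabla U(t)\|_{H^1}\les\jp t^{-1/2}\|U(t/2)\|_{H^2}\les\epsilon\jp t^{-1/2}.
\end{equation}

Let $M=\|U_0\|_q+\|U_0\|_{H^2}$ and $\alpha=\sigma(q,2)\le\frac34$. Note that $\|N\|_1\les\epsilon\|U\|_2$. For $p\ge2$ and $r\in\{1,2\}$, Lemma \ref{lin} (ii) gives
\begin{equation}\label{duh}
\begin{split}
\|U^l(t)\|_p\les{}&M\jp t^{-\sigma(q,p)}+\epsilon\jp t^{-\frac12-\sigma(1,p)}\int_0^{t/2}\|U\|_2\,ds\\
&+\int_{t/2}^t\jp{t-s}^{-\sigma(r,p)}\big\||U||\nabla U|\big\|_r\,ds .
\end{split}
\end{equation}
Take $p=2$ and $r=1$. By \eqref{grad}, the last two terms are $\les\epsilon\jp t^{-\alpha-1/4}\sup_{s\le t}\jp s^\alpha\|U(s)\|_{H^2}$. The first inequality of \eqref{grad} controls $U^h$ for large $t$. Absorbing these terms, we obtain $\|U(t)\|_{H^2}\les M\jp t^{-\alpha}$.

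By \eqref{mos}, $\|\nabla^2N\|_2\les\|U\|_\infty\|\nabla^2U\|_2+\epsilon\|\nabla^3w^h\|_2$. So Lemma \ref{lin} (iv) gives
\[
\|U^h(t)\|_{H^2}\les Me^{-c_2t}+\epsilon\jp t^{-1/2}\sup_{[t/2,t]}\|U\|_\infty .
\]
Combining this with \eqref{duh} for $r=2$, we find for $2\le p\le\infty$ that
\[
\|U(t)\|_p\les M\jp t^{-\sigma(q,p)}+\epsilon\jp t^{\frac3{2p}-\frac14}\sup_{[t/2,t]}\|U\|_\infty .
\]
For $p=\infty$ the last term is absorbed. The other $p\ge2$ follow because $\sigma(q,\infty)-\frac3{2p}\ge\sigma(q,p)$.

Finally let $q\le p<2$, $p>1$, and put $\vartheta=\frac52(\frac1p-\frac12)$. Then $\sigma(q,p)=\alpha-\vartheta$ and $\frac12+\sigma(1,p)=\frac54-\vartheta$. The low frequency Duhamel term is
\[
\les M\int_0^t\jp{t-s}^{\vartheta-\frac54}\jp s^{-\alpha}ds\les M\jp t^{-\sigma(q,p)}.
\]
For high frequencies use Lemma \ref{lin} (iii) and $\|\dv N\|_p\les\|U\|_{H^2}^2\les M\jp t^{-\alpha}$. $\blacksquare$

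\section{Proof of Theorem \ref{sharp}}

We follow a sound beam almost up to the formation of a shock. Let $a\to0$ and put
\[
R=a^{-\delta'},\qquad M=R^{2/3},\qquad h=R/a,\qquad\ell=a^{-\frac12-\delta}.
\]
Here $0<\delta'\ll\delta\le\frac14$ and $4+2\delta+3\delta'<q$. In a power $M^C$, the constant $C$ is independent of $\delta'$. Replace $(t,x)$ by $(ht,hx_1,h\ell z)$, where $z=(z_2,z_3)$. Then \eqref{lag} keeps its form, with $\nabla_\ell=(\partial_1,\ell^{-1}\nabla_z)$ in place of $\nabla$ and $h^{-1}\mathcal B$ in place of $\mathcal B$.

\emph{The profile.} The matrix $\mathcal W'(r\,e_1\otimes e_1)$ is diagonal. Its first entry is $r+\kappa r^2+O(r^3)$, where $\kappa=-P'(1)-P''(1)/2\ne0$. Choose $\varphi\in C_c^\infty(\R)$ such that $\kappa\varphi'''\ge-1$, with equality on an interval. For instance, take for $\varphi'''$ a multiple of the third difference of a narrow bump with a flat top. Put $\Theta(y,z)=\varphi(y)\chi(|z|)$, and let $\Psi(s,y,z)$ solve
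\[
\Psi_s+\frac\kappa2\Psi_y^2=\frac{2\nu+\nu'}{2R}\Psi_{yy},\qquad\Psi(0)=\Theta_y,\qquad0\le s\le s_1:=1-M^{-1}.
\]
Then $g=\Psi_y$ solves Burgers' equation. The maximum principle, applied to $g_y$ and then to $\nabla_zg$, gives $|g|\les1$ and $|\nabla g|\les(1-s)^{-1}$. The standard energy inequality $\frac d{ds}\|\Psi\|_{H^j}\les\|\nabla g\|_\infty\|\Psi\|_{H^j}$ then gives $\|\Psi\|_{H^j}\les M^{C_j}$.

Let $\Psi^0$ be the inviscid solution. The comparison principle gives $|\Psi-\Psi^0|\les R^{-1}\log M\ll M^{-1}$. At $s=s_1$ and $z=0$ we have $\kappa\Psi^0_{yy}=-M$ on an interval of length $\approx M^{-1}$. Comparing second differences there, we obtain
\begin{equation}\label{steep}
\|g_y(s_1)\|_\infty\gtrsim M .
\end{equation}

\emph{The approximate solution.} With $s=at$, $y=x_1-t$ and $i,j\in\{2,3\}$, put
\begin{gather*}
\bar A_{11}=ag,\qquad\bar A_{1j}=\bar A_{j1}=a\ell^{-1}\partial_{z_j}\Psi,\qquad\bar A_{ij}=0,\\
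\bar w_1=-ag+a^2\Psi_s,\qquad\bar w_j=-a\ell^{-1}\partial_{z_j}\Psi .
\end{gather*}
Substitute this in the system. The terms of orders $a$ and $a\ell^{-1}$ cancel because $\beta^2+\gamma^2=1$. Those of orders $a^2$ and $a/h$ cancel by Burgers' equation. In $H^3$ the residual is therefore
\[
O\big(M^C(a\ell^{-2}+a^2\ell^{-1}+a^3)\big)=O(M^Ca^{2+2\delta}).
\]

\emph{The exact solution.} Take $A_0=a\nabla_\ell^2\Theta$ and $w_0=\bar w(0)$. Since $A_0$ is the gradient of a compactly supported field, these data define $u_0\in C_c^\infty$ satisfying \eqref{con}. In the original variables,
\[
\|U_0\|_q\les a(h^3\ell^2)^{1/q}\to0,\qquad\|\nabla^jU_0\|_2\les a\ell h^{3/2-j}\to0\quad(j\ge2).
\]
The error $Z=U-\bar U=(Z_A,Z_w)$ is initially $O(a\ell^{-2})$ in $H^3$. With $C'$ large, put
\[
\mathcal E^2=\sum_{|\alpha|\le3}M^{-2C'|\alpha|}\int\Big(|\partial^\alpha Z_w|^2+\mathcal W''(A)[\partial^\alpha Z_A,\partial^\alpha Z_A]\Big)dx_1dz .
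\]
As long as $\|Z\|_{H^3}\le a$, the energy estimate for symmetric hyperbolic systems gives
\[
\mathcal E'\le\frac{Ca}{1-at}\,\mathcal E+M^Ca^{2+2\delta}.
\]
Indeed, the first derivatives of $U$ are $O(a/(1-at))$. The higher derivatives of $\bar U$ are $O(aM^C)$, but they multiply lower derivatives of $Z$, and the weights compensate for the factor $M^C$. The viscous commutators have coefficients $O(h^{-1}aM^C)$ and are absorbed by the viscous dissipation and by $a\mathcal E^2$.

Gronwall's inequality yields $\|Z\|_{H^3}\les M^Ca^{1+2\delta}\ll a$ if $\delta'$ is small. So the solution exists, and is smooth, up to $t=s_1/a$.

In the original variables this time is $t_a\approx R/a^2$. By \eqref{steep}, $\|u(t_a)\|_\infty\les a$ and $\|\nabla u(t_a)\|_\infty\gtrsim aM/h$. The Landau--Kolmogorov inequality now gives
\[
\|\nabla^ju(t_a)\|_\infty\gtrsim a(M/h)^j\approx a\,t_a^{-j/2}R^{j/6}.
\]
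Since $a\ge t_a^{-1}$ and $R\approx t_a^{\delta'/(2+\delta')}$, the theorem follows. $\blacksquare$

\section*{Appendix: The Linearized System}

\noindent\textbf{Proof of Lemma \ref{lin}.}
Write $\hat A=i\hat a\otimes\xi/|\xi|$. The components of $(\hat a,\hat w)$ orthogonal and parallel to $\xi$ solve
\[
\partial_t\hat a=|\xi|\hat w,\qquad\partial_t\hat w=-c^2|\xi|\hat a-\mu|\xi|^2\hat w,
\]
with $(c^2,\mu)=(\beta^2,\nu)$ and $(1,2\nu+\nu')$, respectively. The eigenvalues are
\[
-\tfrac12\mu|\xi|^2\pm i|\xi|\big(c^2-\tfrac14\mu^2|\xi|^2\big)^{1/2}.
\]
For small $\xi$ we write them as $ic|\xi|+r_c(\xi)$, as in \cite{GSY}. The eigenprojections are smooth functions of $(|\xi|,\xi/|\xi|)$. The kernel of $e^{tr_c}\Delta_k$ has $L^1$ norm $O(e^{-c_0k^2t})$, and that of $(e^{tr_c}-1)\Delta_k$ has norm $O(k^2t)$. This proves (i).

For large $\xi$ the eigenvalues are $-c^2/\mu+O(|\xi|^{-2})$ and $-\mu|\xi|^2+O(1)$, and the projections are symbols of order zero. On compact annuli the real parts are negative. Mikhlin's theorem gives (iii).

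For (iv), differentiate $c^2|\hat a|^2+|\hat w|^2+c_1|\xi|\jp\xi^{-2}\operatorname{Re}(\hat a\cdot\overline{\hat w})$ with a small $c_1>0$.

Let $\iota$ be the minimum in \eqref{sig}. Interpolating Lemma \ref{cl} (i) with the $L^2$ bound gives
\[
\|\nabla^je^{-tL}\Delta_kf\|_p\les k^{j+3(\frac1q-\frac1p)}\jp{kt}^{-2\iota}e^{-c_0k^2t}\|f\|_q,\qquad k\le k_0 .
\]
Since $2\iota\le\frac1q-\frac1p$, summation over $k$ proves (ii), except when $j=0$ and $p=q$. In that case use Plancherel's theorem if $p=2$. If $p\ne2$, sum over $k\ge1/\jp t$ and use Mikhlin's theorem for the lower frequencies. $\blacksquare$

\medskip
\noindent\textbf{Optimality of $\sigma(q,p)$.}
Apply an estimate of the form in Theorem \ref{main} to the data $A_0=0$, $w_0=\varepsilon f$, and let $\varepsilon\to0$ at a fixed time $t$. The same estimate follows for the linear map $\mathcal T:w_0\mapsto w(t)$, which is self-adjoint.

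Let $f(x)=t^{-3/2}f_1(x/\sqrt t)$, where $f_1\ne0$ is a solenoidal Schwartz field with spectrum in an annulus. For large $t$ we have $\|\mathcal Tf\|_2^2\approx t^{-3/2}$, and $\|\mathcal Tf\|_r\les t^{-\sigma(1,r)}$ for $1\le r\le\infty$. H\"older's inequality gives
\[
\|\mathcal Tf\|_p\ge\frac{\|\mathcal Tf\|_2^2}{\|\mathcal Tf\|_{p'}},\qquad\|\mathcal T(\mathcal Tf)\|_p\ge\frac{\|\mathcal Tf\|_2^2}{\|f\|_{p'}}.
\]
Divide these by $\|f\|_{q,n}\les t^{-\frac32(1-\frac1q)}$ and $\|\mathcal Tf\|_{q,n}\les t^{-\sigma(1,q)}$, respectively. The two quotients realize the two entries of the minimum in \eqref{sig}. $\blacksquare$

\begin{thebibliography}{99}
\bibitem{BZ} Y. Bai, T. Zhang, The pointwise estimates of solutions for the 3D compressible viscoelastic fluids, J. Differential Equations, {\bf356} (2023).
\bibitem{BHT} I. Bejenaru, S. Herr, D. Tataru, A convolution estimate for two-dimensional hypersurfaces, Rev. Mat. Iberoam., {\bf26} (2010), pp. 707--728.
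\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, Geom. Funct. Anal., {\bf3} (1993), pp. 107--156.
\bibitem{BD} J. Bourgain, C. Demeter, The proof of the $l^2$ decoupling conjecture, Ann. of Math., {\bf182} (2015), pp. 351--389.
\bibitem{FZZ} D. Fang, T. Zhang, R. Zi, Dispersive effects of the incompressible viscoelastic fluids, Discrete Contin. Dyn. Syst., {\bf38} (2018).
\bibitem{GSY} Z. Guo, Z. Song, M. Yang, Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space, arXiv:2509.17005.
\bibitem{HZ} D. Hoff, K. Zumbrun, Multi-dimensional diffusion waves for the Navier--Stokes equations of compressible flow, Indiana Univ. Math. J., {\bf44} (1995), pp. 603--676.
\bibitem{HWa} X. Hu, D. Wang, Global existence for the multi-dimensional compressible viscoelastic flows, J. Differential Equations, {\bf250} (2011), pp. 1200--1231.
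\bibitem{HWu} X. Hu, G. Wu, Global existence and optimal decay rates for three-dimensional compressible viscoelastic flows, SIAM J. Math. Anal., {\bf45} (2013), pp. 2815--2833.
\bibitem{I1} Y. Ishigaki, Diffusion wave phenomena and $L^p$ decay estimates of solutions of compressible viscoelastic system, J. Differential Equations, {\bf269} (2020); arXiv:2005.01398.
\bibitem{I2} Y. Ishigaki, On $L^1$ estimates of solutions of compressible viscoelastic system, arXiv:2106.15266.
\bibitem{KaT} Y. Kagei, H. Takeda, Smoothing effect and large time behavior of solutions to nonlinear elastic wave equations with viscoelastic term, arXiv:2109.04628.
\bibitem{KM} S. Klainerman, M. Machedon, Space-time estimates for null forms and the local existence theorem, Comm. Pure Appl. Math., {\bf46} (1993), pp. 1221--1268.
\bibitem{KS} T. Kobayashi, Y. Shibata, Remark on the rate of decay of solutions to linearized compressible Navier--Stokes equations, Pacific J. Math., {\bf207} (2002), pp. 199--234.
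\bibitem{KT} H. Koch, D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math., {\bf157} (2001), pp. 22--35.
\bibitem{LW} S. Li, Y. Wang, Diffusion wave phenomena and optimal time decay for incompressible viscoelastic flows, arXiv:2512.22921.
\bibitem{OTT} T. Ozawa, K. Tsutaya, Y. Tsutsumi, Well-posedness in energy space for the Cauchy problem of the Klein--Gordon--Zakharov equations with different propagation speeds in three space dimensions, Math. Ann., {\bf313} (1999), pp. 127--140.
\bibitem{PX} X. Pan, J. Xu, Global existence and optimal decay estimates of the compressible viscoelastic flows in $L^p$ critical spaces, Discrete Contin. Dyn. Syst., {\bf39} (2019), pp. 2021--2057.
\bibitem{QZ} J. Qian, Z. Zhang, Global well-posedness for compressible viscoelastic fluids near equilibrium, Arch. Ration. Mech. Anal., {\bf198} (2010), pp. 835--868.
\bibitem{SSS} A. Seeger, C. D. Sogge, E. M. Stein, Regularity properties of Fourier integral operators, Ann. of Math., {\bf134} (1991), pp. 231--251.
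\bibitem{Sh} Y. Shibata, On the rate of decay of solutions to linear viscoelastic equation, Math. Methods Appl. Sci., {\bf23} (2000), pp. 203--226.
\bibitem{St} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, Duke Math. J., {\bf44} (1977), pp. 705--714.
\end{thebibliography}
\end{document}
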